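# Limiting laws for the hopping mobility of interacting carriers in disordered organic materials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The zero-field mobility of Coulomb-interacting carriers with Miller–Abrahams hopping is studied analytically for the three-dimensional jelly model at low carrier density. The thermodynamic limit is taken first, and neither disorder nor interaction is assumed to be weak. For the dipolar glass an exact limiting law is proved: repulsion raises the mobility by an amount proportional to the square root of the density, with an explicit coefficient. Thermal fluctuations of the carrier potential are of the same order, but their contribution cancels. For uncorrelated Gaussian disorder the square root term is absent, and sufficiently strong repulsion is proved to lower the mobility.

## 1. Introduction

Simulations by Novikov [1] showed that repulsion between carriers raises the mobility in the dipolar glass (DG) and lowers it in the uncorrelated Gaussian Disorder Model (GDM). The explanation was qualitative, and the sign for the GDM disagreed with another simulation [2]. Later studies of interacting carriers used fitted effective temperatures [3] or further Monte Carlo calculations [4,5]. The standard formulas for the density dependence are fits that account only for the filling of deep states [6]. I know of no analytic derivation of either sign, or of the law that governs the effect.

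This paper gives both at low density. Let $p$ be the number of carriers per site, $a$ the lattice scale, $\sigma$ the rms disorder, $U_C=e^2/\varepsilon a\sigma$, and $\mu_0$ the mobility of independent carriers. If the correlation function of site energies decays as $A\sigma^2a/r$, then

$$
\frac{\mu}{\mu_0}=1+\sqrt{\pi}\,A\left(\frac{\sigma}{k_BT}\right)^{5/2}\sqrt{U_C\,p}+o(\sqrt p). \tag{1}
$$

For the DG $A=0.76$ [3]. For the GDM $A=0$, and strong repulsion gives a decrease at least linear in $p$.

Equation (1) resembles Onsager's law for electrolytes [7], but it has the opposite sign and a different origin. Carriers screen the long range part of the disorder, which makes the valley blocking of Ref. [1] quantitative. Screening of a random potential [8] and the second order formula for a weakly inhomogeneous medium [9] are classical. The new point is that their combination is exact for the many-body dynamics at any strength of disorder. The proof uses the variational formula for lattice gases [10], integration by parts for Gibbs measures [11], and methods of stochastic homogenization [12,13].

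## 2. Model

### 2.1 General description

We set $a$, $k_BT$ and the hopping frequency equal to one, and write

$$
s=\sigma/k_BT,\qquad \ell=sU_C,\qquad \kappa^2=4\pi\ell p .
$$

The sample is a periodic cubic lattice of side $L$. Site energies $U_x$ form a centered Gaussian field with covariance $C(x)=L^{-3}\sum_k\hat C(k)e^{ikx}$ and limiting variance $s^2>0$. The spectrum has cubic symmetry, is continuous for $k\ne0$, is given a finite value at $k=0$, and obeys

$$
\hat C(k)=4\pi As^2/k^2+O(1).
$$

For the GDM $\hat C=s^2$.

Carriers with occupation numbers $n_x$ move in a uniform compensating background and create the potential

$$
W=V(n-p),\qquad V=4\pi\ell\,\mathcal L^{-1},\qquad \mathcal L=-\Delta+L^{-2}.
$$

Kernels such as $V$ act by convolution. The term $L^{-2}$ fixes the zero mode, and $V(x)$ tends to the lattice Coulomb potential as $L\to\infty$. Each carrier hops from $x$ to a neighbor $y$ with the rate $\min\{1,e^{U_x+W_x-U_y-W_y}\}$, where $W$ is calculated without that carrier.

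The model differs from that of Ref. [1] in two details. Double occupation is not forbidden but costs the Coulomb energy $V_0=V(0)\approx3.2\,\ell$, about $53\,k_BT$ for the parameters used there. Also, the conserved number of carriers is drawn from the grand canonical ensemble, with the weight

$$
\prod_x\frac{(p\rho_x)^{n_x}}{n_x!}\,\exp\Big[-\tfrac12\sum_x (n_x-p)W_x+\tfrac12V_0\sum_x n_x\Big],\qquad \rho_x=\frac{e^{-U_x}}{\mathbb E e^{-U}} .
$$

Brackets $\langle\cdot\rangle$ denote the thermal average at fixed $U$, and $\mathbb E$ the full average. The weight implies

$$
\langle n_xF(n)\rangle=\langle\lambda_xF(n+\delta_x)\rangle,\qquad \lambda_x=p\rho_xe^{-W_x}. \tag{2}
$$

The mobility $\mu$ is the averaged zero-field conductivity divided by $p$. We prove the following.

**Result 1.** For every $s,\ell>0$ there is $\delta>0$ such that, as $p\to0$,

$$
\limsup_{L\to\infty}\Big|\frac{\mu}{\mu_0}-1-\frac12As^2\kappa\Big|=O(\kappa^{1+\delta}). \tag{3}
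$$

**Result 2.** For the GDM there are $b,\ell_0>0$, depending only on $s$, such that for $\ell\ge\ell_0$

$$
\limsup_{p\to0}\,\limsup_{L\to\infty}\ \frac1p\Big(\frac{\mu}{\mu_0}-1\Big)\le-b\,\ell . \tag{4}
$$

### 2.2 Calculation of the mobility

Component $i$ of a vector field at $x$ belongs to the bond $(x,x+e_i)$. We write $\nabla$ for the forward difference and $\nabla^*$ for its adjoint. The end of a bond with the higher $U$ is its top, and the other end is its bottom.

In the presence of other carriers $n$, the equilibrium flux through a bond is $p\,c\,\theta$ times the weight of $n$, where

$$
c=\rho_{\rm top},\qquad \theta=e^{-W_{\rm top}}\exp\big[-(W_{\rm bot}-W_{\rm top}-|\nabla U|)_+\big]. \tag{5}
$$

Apply a weak field $E$ along $e_1$ and write the stationary distribution as the equilibrium one times $1-Ef(n)$. By local detailed balance, the net flux is to first order the equilibrium flux times $E(e_1+\nabla f)$. Here $\nabla f$ is the gradient of $x\mapsto f(n+\delta_x)$. Stationarity is then Kirchhoff's law, so [10]

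$$
\mu=\mathbb E\,\min_f L^{-3}\sum_x\big\langle c\,\theta\,(e_1+\nabla f)^2\big\rangle . \tag{6}
$$

Without interaction $\theta=1$ and the minimizer is $\sum_x n_x\chi^1_x$. Here $\chi^i$ solves $\nabla^*j^i=0$ with $j^i=c(e_i+\nabla\chi^i)$. Put $g^i=c^{-1/2}j^i$, $g=g^1$ and $j=j^1$. Cubic symmetry gives

$$
\mathbb E\,g^i\!\cdot g^l=\mathbb E j^i_l=\mu_0\delta_{il},\qquad 1/\mathbb Ec^{-1}\le\mu_0\le1 .
$$

### 2.3 Rules for estimates

All estimates hold for sufficiently large $L$ at given $p$, and terms vanishing as $L\to\infty$ are dropped. The sign $\lesssim$ hides constants independent of $p$ and $L$. The exponent $\delta>0$ may decrease from line to line.

For deterministic $\alpha$ we write $X\prec_m\alpha$ if $\mathbb E\langle|X/\alpha|^m\rangle^q\lesssim\kappa^{-\epsilon}$ for all $q$ and all $\epsilon>0$. We write $X\prec\alpha$ if this holds for every $m$. A factor $Y\prec1$ exceeds $\kappa^{-\epsilon}$ with a probability smaller than any power of $\kappa$. Multiplication by $Y$ therefore preserves $X\prec_m\alpha$ whenever the moments of $X/\alpha$ are bounded by powers of $1/\kappa$, as they will be below.

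We use two positive smoothing kernels,

$$
K=\kappa^2(\mathcal L+\kappa^2)^{-1},\qquad S=\tau^2(-\Delta+\tau^2)^{-1},\qquad \tau=\kappa^{1/3}.
$$

The standard bound $|\nabla^iK(x)|\lesssim\kappa^2e^{-{\rm const}\,\kappa|x|}(1+|x|)^{-1-i}$ gives

$$
\begin{gathered}
\|K\|_1\le1,\quad\|K\|_{6/5}\lesssim\kappa^{1/2},\quad\|K\|_{3/2}\lesssim\kappa,\quad\|K\|_2\lesssim\kappa^{3/2},\\
\|\nabla K\|_1\lesssim\kappa,\quad\|\nabla K\|_{6/5}\lesssim\kappa^{3/2},\quad\|\nabla K\|_2\lesssim\kappa^2,\quad\|\nabla\nabla K\|_1\prec\kappa^2 .
\end{gathered}
$$

The same holds for $S$ with $\tau$ in place of $\kappa$. Norms of kernels are lattice norms, and norms of random fields refer to $\mathbb E$. Any field splits as

$$
X=SX+\nabla^*(\tau^{-2}\nabla SX),\qquad \|\tau^{-2}\nabla S\|_1\lesssim1/\tau. \tag{7}
$$

Since $0<V(x)\lesssim1/(1+|x|)$, the Hardy–Littlewood–Sobolev inequality bounds the quadratic forms with kernels $V$ and $V^2$ by $\|\cdot\|_{6/5}^2$ and $\|\cdot\|_{3/2}^2$. The first bound also holds for $C$, because $\hat C\lesssim\hat V$.

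For a function $F(U)$ let $\Gamma(F)=\sum_{x,y} C(x-y)\,\partial_xF\,\partial_yF$. We use the Gaussian Poincaré and logarithmic Sobolev inequalities [14]:

$$
\|F-\mathbb EF\|_q\lesssim\|\Gamma(F)^{1/2}\|_q,\qquad \mathbb E\,F^2\ln\frac{F^2}{\mathbb EF^2}\le2\,\mathbb E\,\Gamma(F).
$$

The first also holds for $F$ with values in a Hilbert space.

## 3. Accuracy of the mean field approximation

Put $h=KU$. Debye–Hückel theory predicts $\langle W\rangle\approx-h$. To control the error, rewrite the Poisson equation exactly as

$$
W=\xi+\zeta+r,\qquad \xi=K(n-\lambda)/p,\qquad\zeta=K(\rho-1),\qquad r=KQ,
$$

where $Q=\rho(e^{-W}-1)+W$. By Eq. (2), $\langle\xi\rangle=0$.

### 3.1 Exponential moments

For increasing $F$ with $F(0)=0$, summation by parts gives $\mathbb E[F(W)\mathcal LW]\ge0$, that is, $\mathbb E[F(W)(n-p)]\ge0$. Take $F=e^{qW}-1$ and $F=1-e^{-qW}$ with $q\ge1$, and use Eq. (2):

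$$
\mathbb Ee^{qW}\le1+e^{qV_0}\,\mathbb E\rho e^{(q-1)W},\qquad
e^{-qV_0}\,\mathbb E\rho e^{-(q+1)W}\le\mathbb Ee^{-qW}+\mathbb E\rho e^{-W}.
$$

These averages are finite at fixed $L$, because the energy grows quadratically with the number of carriers. All moments of $\rho^{\pm1}$ are bounded. By Hölder's inequality each right side is thus bounded by powers, smaller than one, of the left side. Hence all exponential moments of $W$ are bounded uniformly in $p$ and $L$.

It follows that $e^{\pm W},\theta^{\pm1},Q,r,\xi\prec1$. Also $\mathbb En=p+\mathbb EW/4\pi\ell L^2\to p$.

### 3.2 Static part

The Poincaré inequality gives $\sum_x k_x(\rho_x-1)\prec\|k\|_{6/5}$ for any kernel $k$, and likewise for $U$. For the GDM the norm can be replaced by $\|k\|_2$.

Both $\zeta+h=K(\rho-1+U)$ and its derivative in $U$ have zero mean. Apply the inequality twice. The squared second derivative is $\sum K_xK_y\rho_x\rho_yC(x-y)^2$, and its norms are $\lesssim\int\hat K^2\,d^3k/|k|\lesssim\kappa^2$. Thus

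$$
h,\zeta\prec\kappa^{1/2},\qquad \nabla h,\nabla\zeta\prec\kappa^{3/2},\qquad\zeta+h\prec\kappa. \tag{8}
$$

### 3.3 Thermal part

Let $D_yF=F(n+\delta_y)-F(n)$ and $\Xi(u)=\sum_y[n_yu_y(n-\delta_y)-\lambda_yu_y(n)]$. Expanding the square and using Eq. (2), we obtain

$$
\langle\Xi(u)^2\rangle=\sum_y\langle\lambda_yu_y^2\rangle+\sum_{y,z}\Big\langle\lambda_y\lambda_z\big[(1-e^{-V_{yz}})u_yu_z+e^{-V_{yz}}D_zu_y\,D_yu_z\big]\Big\rangle ,
$$

where $V_{yz}=V(y-z)$. If $pu_y\prec_2k_y$ and $pD_zu_y\prec\tilde k_yV_{yz}$, it follows that

$$
\Xi(u)\prec_2\|k\|_2/\kappa+\|k\|_{6/5}+\|\tilde k\|_{3/2}. \tag{9}
$$

Since $\xi=\Xi(K/p)$, this gives $\nabla\xi\prec_2\kappa$.

For the fourth moment, Eq. (2) gives $\langle\xi^4\rangle=\sum_yK_y\langle\rho_ye^{-W_y}D_y(\xi^3)\rangle$. Here

$$
D_y\xi=K_y/p+\sum_zK_z\rho_ze^{-W_z}(1-e^{-V_{yz}})\prec\alpha_y:=K_y/p+\kappa .
$$

We have $\sum K_y\alpha_y\lesssim\kappa$ and $\sum K_y\alpha_y^3\lesssim\kappa^2$. Therefore $\langle\xi^4\rangle\le\langle\xi^2X_1\rangle+\langle X_2\rangle$ with $X_1\prec\kappa$ and $X_2\prec\kappa^2$. Hence $\xi\prec_4\kappa^{1/2}$.

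### 3.4 Remainder

With $\omega=\rho(1-e^{-W})/W>0$, the remainder obeys

$$
\kappa^{-2}\mathcal Lr+\omega r=(1-\omega)(\xi+\zeta).
$$

Since $\omega^{\pm1}\prec1$, replacing $\omega$ on the left by $\max(\omega,\kappa^\epsilon)$ makes an error smaller than any power of $\kappa$. Multiply by $r^3\langle r^4\rangle^{q-1}$ and average. This multiplier is the gradient of a convex function of $r$, so the term with $\mathcal L$ is nonnegative. Hölder's inequality then gives $r\prec_4\kappa^{1/2}$. Consequently

$$
W,Q\prec_4\kappa^{1/2},\qquad\nabla r\prec_4\kappa^{3/2},\qquad\nabla W\prec_2\kappa .
$$

To improve the bound on $r$, write

$$
r=K[(1-\rho)W]+K[\rho(e^{-W}-1+W)].
$$

The second term is $\prec_2\kappa$. In the first, split $1-\rho$ by Eq. (7) and sum by parts. Since $S(1-\rho)\prec\tau^{1/2}$, we get $r\prec_2\tau^{1/2}\kappa^{1/2}+\kappa/\tau$, so $r\prec_2\kappa^{2/3}$.

For the thermal mean use instead $\rho-1=\zeta+\kappa^{-2}\nabla^*\nabla\zeta$. We know that $\langle W\rangle=\zeta+\langle r\rangle\prec\kappa^{1/2}$ and $\nabla\langle W\rangle\prec\kappa^{3/2}$. Summation by parts gives

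$$
K[(1-\rho)\langle W\rangle]\prec\kappa+\kappa^{-2}\big(\kappa\cdot\kappa^{1/2}\kappa^{3/2}+\kappa^{3/2}\kappa^{3/2}\big),
$$

so $\langle r\rangle\prec\kappa$. Collecting these estimates, with $m=\langle e^{-W}\rangle$,

$$
\theta-1-h+\xi\prec_2\kappa^{2/3},\qquad\langle\theta\rangle-1-h\prec\kappa, \tag{10}
$$

$$
m=1+h+Y,\qquad Y\prec\kappa,\qquad\nabla Y\prec\kappa^{3/2}. \tag{11}
$$

## 4. Currents of independent carriers

### 4.1 Moments

Let $\Pi$ be the orthogonal projector on the fields $c^{1/2}\nabla\varphi$, and let $\mathcal R=2\Pi-1$. This matrix is symmetric and orthogonal, so the matrix of its squared entries is doubly stochastic. Differentiation of $\nabla^*j=0$ gives

$$
\delta g=\tfrac12\mathcal R(g\,\delta U_{\rm top}). \tag{12}
$$

For a bond $\beta$, therefore,

$$
\Gamma(g_\beta)=\tfrac14L^{-3}\sum_k\hat C(k)\,\big|\mathcal R(g\,e^{ik\cdot{\rm top}})_\beta\big|^2 .
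$$

Consider the modes in a dyadic shell $|k|\sim\eta$, and the linear map $v\mapsto\hat C^{1/2}\mathcal R(v\,e^{ik\cdot{\rm top}})$ with values in $L^2(dk)$.

- On $\ell^2$ its squared norm is $\lesssim\eta$, by orthogonality of $\mathcal R$.
- On $\ell^\infty$ its squared norm is $\lesssim\eta^{-2}$, by Parseval's identity, since a site is the top of at most six bonds.

By Riesz–Thorin interpolation its squared norm on $\ell^{2q}$ is $\lesssim\eta^{3/q-2}$. This is summable over shells for $q\le4/3$. Averaging over $U$, we find $\mathbb E\,\Gamma(|g|)^q\lesssim\mathbb E|g|^{2q}$.

Now apply the logarithmic Sobolev inequality to $|g|^q$. Together with Hölder's inequality it gives $\frac{d}{dq}\big(q^{-1}\ln\mathbb E|g|^{2q}\big)\lesssim1$. Integration from $q=1$ yields

$$
\mathbb E|g|^{8/3}\lesssim1 . \tag{13}
$$

For the GDM the spectrum is bounded, no shells are needed, and all moments of $g$ are bounded.

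### 4.2 Spatial averages

Let $X$ be an $M$-Lipschitz function of finitely many values of $U$ and $g^i$. Its explicit dependence on $U$ contributes $\lesssim M^2\tau$ to $\mathbb E\Gamma(SX)$. Its dependence on $g$ contributes terms

$$
L^{-3}\sum_k\hat C(k)\,\mathbb E\Big|\sum_\beta\alpha_\beta\,\mathcal R(g\,e^{ik\cdot{\rm top}})_\beta\Big|^2,\qquad|\alpha_\beta|\lesssim MS_\beta .
$$

By the Cauchy–Schwarz inequality and stationarity, the modes $|k|\le\tau^{1/2}$ give $\lesssim M^2\tau^{1/2}$. In the same way, by Eq. (13), the part of $g$ with $|g|>\tau^{-1/2}$ gives $\lesssim M^2\tau^{1/3}$. By Parseval's identity the rest gives $\lesssim\tau^{-2}\|\alpha\|_2^2\lesssim M^2\tau$. Hence ${\rm Var}(SX)\lesssim M^2\tau^{1/3}$.

Take $M$ to be a small negative power of $\tau$, approximate by Lipschitz functions, and interpolate with Eq. (13). This gives

$$
\|S(X-\mathbb EX)\|_q\lesssim\kappa^\delta . \tag{14}
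$$

Here $q=5/2$ for $X=\nabla\chi^i$ or $j^i$. For $X=\rho$, or a product of two components of the $g^i$, we have $q=5/4$. Such a product may also carry an indicator of the sign of $\nabla U$.

Equations (7) and (14) give an averaging rule. For any of these $X$,

$$
Z\prec_1\kappa^\alpha,\quad\nabla Z\prec_1\kappa^{\alpha+1/2}\quad\Longrightarrow\quad\mathbb E[(X-\mathbb EX)Z]=O(\kappa^{\alpha+\delta}). \tag{15}
$$

### 4.3 Slowly varying fields

Write $X\simeq X'$ if $\|X-X'\|_2\lesssim\kappa^{1/2+\delta}$ and $\|X-X'\|_{9/4}$ is bounded by a power of $1/\kappa$. Multiplication by a factor $\prec1$ preserves this relation.

Call a vector field $H$ slow if $H\prec_2\kappa^{1/2}$ and $\nabla H\prec_2\kappa$. Put $Hg=\sum_iH_ig^i$. Following the usual two-scale construction [13], define

$$
\chi^i_\tau=\tau^{-2}S\nabla^*\nabla\chi^i,\qquad\Theta^i_{kl}=\tau^{-2}S(\nabla_kj^i_l-\nabla_lj^i_k).
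$$

Both have $L^{5/2}$ norms $\lesssim1/\tau$. They satisfy $\nabla\chi^i_\tau=(1-S)\nabla\chi^i$ and $\sum_k\nabla_k^*\Theta^i_{kl}=(1-S)j^i_l$. The product rule and Eq. (14) give, with summation over $i$,

$$
c^{1/2}\big[H+\nabla(H_i\chi^i_\tau)\big]\simeq Hg,\qquad c^{-1/2}\big[\mu_0H+\nabla^*(H_i\Theta^i)\big]\simeq Hg. \tag{16}
$$

The field $\nabla^*(H_i\Theta^i)$ has zero divergence, because $\Theta^i$ is antisymmetric.

Let $u$ be a stationary Gaussian field with cubic symmetry, $u\prec\kappa^{1/2}$ and $\nabla u\prec\kappa$. Split $ue_1=H+H'$ into a gradient and a divergence-free part. Both parts are slow, and $\mathbb E|H|^2=\mathbb E\,uH_1=\mathbb Eu^2/3$. Put $\gamma_u=Hg$. By Eqs. (16) and (15),

$$
\begin{gathered}
\|\Pi(ug)-\gamma_u\|_2\lesssim\kappa^{1/2+\delta},\\
\mathbb E|\gamma_u|^2\ \text{ and }\ \mathbb E[ug\cdot\gamma_u]\ \text{ both equal }\ \tfrac13\mu_0\,\mathbb Eu^2+O(\kappa^{1+\delta}).
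\end{gathered}\tag{17}
$$

## 5. Results of the calculation

### 5.1 General effect of interaction

Substitute the independent-carrier minimizer in Eq. (6). By Eq. (5),

$$
\mathbb E[\theta g^2]/\mu_0=\mathbb E[m_{\rm top}\,g^2]/\mu_0-\mathcal K, \tag{18}
$$

$$
\mathcal K=\mu_0^{-1}\,\mathbb E\Big[g^2e^{-W_{\rm top}}\big(1-e^{-(W_{\rm bot}-W_{\rm top}-|\nabla U|)_+}\big)\Big]\ge0 ,
$$

where the three bonds at a site are summed.

The last factor in $\mathcal K$ is at most $|\nabla W|^{9/8}|\nabla U|^{-1/8}$. Since $|\nabla U|^{-1/8}$ has a bounded fifth moment, Eq. (13) gives $\mathcal K=O(\kappa^{1+\delta})$. By Eqs. (8) and (11), replacing $m_{\rm top}$ by $m$ makes an error $\prec\kappa^{3/2}$.

Put $w=|g|^2/\mu_0$. Then $\mathbb Ew=1$ and $\mathbb E\rho m=\mathbb En/p\to1$. Equations (11) and (15) give

$$
\mathbb E[wm]=1+\mathbb E[(w-\rho)m]=1+\mathbb E[(w-\rho)h]+O(\kappa^{1+\delta}).
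$$

Define $I_n=\int\hat C\hat K^n\,d^3k/(2\pi)^3$, so that $\mathbb Eh^2=I_2$. The assumed form of $\hat C$ gives

$$
I_1=As^2\kappa+O(\kappa^2),\qquad I_2=\tfrac12As^2\kappa+O(\kappa^2).
$$

Gaussian integration by parts gives $\mathbb E\rho h=-I_1$. To apply it to $\mathbb Ewh$, let $u$ be an independent Gaussian field with spectrum $\hat C\hat K$. It has $\mathbb Eu^2=I_1\lesssim\kappa$ and $\mathbb E|\nabla u|^2\lesssim\kappa^2$. By Eqs. (12), (15) and (17),

$$
\mathbb E[wh]=\mu_0^{-1}\,\mathbb E\big[ug\cdot\mathcal R(u_{\rm top}\,g)\big]=\big(\tfrac23-1\big)I_1+O(\kappa^{1+\delta}).
$$

Therefore

$$
\mathbb E[\theta g^2]/\mu_0=1+\tfrac23I_1+O(\kappa^{1+\delta}). \tag{19}
$$

### 5.2 Square root law

**Upper bound.** For $u=h$, the first relation (16) supplies a one-carrier gradient $G$ with $c^{1/2}G\simeq\gamma_h$. Use the trial field $e_1+\nabla\chi^1-G$ in Eq. (6). Since $\mathbb E\,j\cdot G=0$,

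$$
\mu\le\mathbb E[\theta g^2]-2\,\mathbb E\big[(\langle\theta\rangle-1)\,g\cdot c^{1/2}G\big]+\mathbb E\big[\langle\theta\rangle\,cG^2\big].
$$

Equations (10) and (17) turn this into

$$
\mu\le\mathbb E[\theta g^2]-\tfrac13\mu_0I_2+O(\kappa^{1+\delta}). \tag{20}
$$

**Lower bound.** Call a flow $J(n)$ admissible if $\sum_x\langle J\cdot\nabla f\rangle=0$ for every $f$. Any flow with zero divergence at each $n$ is admissible; in particular, $j$ is. Write the field in Eq. (6) as $e_1+\nabla\chi^1+\nabla f'$ and complete the square in $\nabla f'$. For any admissible $J$,

$$
\mu\ge\mathbb E[\theta g^2]-\mathbb E\Big[\theta^{-1}\big((\theta-1)g-c^{-1/2}J\big)^2\Big]. \tag{21}
$$

By Eq. (10), $(\theta-1)g\simeq hg-\xi g$. Divergence-free flows remove only part of the thermal term $\xi g$, and what remains would contribute at order $\kappa$. We remove the whole term by using the symmetry of $f$ in two carriers.

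Let $\bar\rho=S\rho$. Then $\bar\rho-1\prec\tau^{1/2}$, and $\bar\rho^{-1}\le S\rho^{-1}\prec1$. Define the stochastic matrix $P(x,y)=S(x-y)\rho_y/\bar\rho_x$. The function

$$
F(x,y)=\sum_{x',y'}P(x,x')P(y,y')\,f(n+\delta_{x'}+\delta_{y'})
$$

is symmetric in $x$ and $y$. Let $\partial$ be the central difference in $x$ along $e_1$. Since $\partial K$ is odd,

$$
\sum_{x,y}K(x-y)\,\partial F(x,y)=0 .
$$

Average this identity and remove the carrier at $y'$ by Eq. (2). We obtain

$$
\sum_x\big\langle\xi'_x\,\partial(Pf)_x\big\rangle=0,\qquad\xi'=K\bar\rho^{-1}S\big(ne^{W-V_0}/p-\rho\big). \tag{22}
$$

Here $(Pf)_x=\sum_yP(x,y)f(n+\delta_y)$. The subtracted term $K\bar\rho^{-1}S\rho$ is a constant and does not affect the sum.

We have $\xi'=\Xi(k'e^W/p)$, where $k'$ is the kernel of $K\bar\rho^{-1}S$. Apply Eq. (9) to $\xi'-\xi$ with

$$
k=\tau^{1/2}KS+|KS-K|,\qquad\tilde k=KS,
$$

and use $\|KS-K\|_q\lesssim\|\nabla K\|_q/\tau$. Apply it also to $\nabla\xi'$ with $k=\tilde k=|\nabla K|S$. The results are

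$$
\xi'-\xi\prec_2\kappa^{2/3},\qquad\nabla\xi'\prec_2\kappa .
$$

Next write $(Pf)_x-f(n+\delta_x)$ as a sum of gradients of $f$ along fixed shortest paths from $x$ to $y$, with weights $P(x,y)\prec S(x-y)$. The mean path length is $\lesssim1/\tau$. After summation by parts, Eq. (22) says that the following flow is admissible:

$$
J_0=\tfrac12(\xi'_x+\xi'_{x+e_1})\,e_1+J',\qquad J'\prec_2\kappa/\tau .
$$

In particular, $J_0-\xi e_1\prec_2\kappa^{2/3}$.

Split $he_1=H+H'$ as in Sec. 4.3 and choose

$$
J=\mu_0H'+\nabla^*(H'_i\Theta^i)-\mu_0J_0-\nabla^*(\xi\Theta^1).
$$

This flow is admissible. By Eq. (16), $c^{-1/2}J\simeq hg-\gamma_h-\xi g$. Hence $(\theta-1)g-c^{-1/2}J\simeq\gamma_h$. The field $\gamma_h$ does not depend on $n$, and $\langle\theta^{-1}\rangle-1\prec\kappa^{1/2}$. Equations (21) and (17) now give the reverse of inequality (20).

Together with Eq. (19), the two bounds yield

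$$
\mu/\mu_0=1+\tfrac13(2I_1-I_2)+O(\kappa^{1+\delta}).
$$

Since $2I_1-I_2=\frac32As^2\kappa+O(\kappa^2)$, Result 1 is proved. Note that $2I_1-I_2$ is exactly the decrease of the variance when $U$ is replaced by the screened field $U-KU$.

### 5.3 Uncorrelated disorder

For the GDM we estimate both terms of Eq. (18) to order $p$. The constants $b_i>0$ depend only on $s$.

**Reduction to $\nabla m$.** Let $\phi$ be the uniform averaging kernel on a cube of side $R\le L$. By Eq. (12),

$$
\Gamma\Big(\sum_\beta\phi_\beta g_\beta^2\Big)\lesssim\sum_\beta g_\beta^2\,(\mathcal R\phi g)_\beta^2 .
$$

Bonds with $g_\beta^2\le R^{1/2}$ contribute $\lesssim R^{-5/2}$ on average. For the other bonds use

$$
(\mathcal R\phi g)_\beta^2\le\Big(\sum\phi g^2\Big)\sum_{\beta'}\phi_{\beta'}\mathcal R_{\beta\beta'}^2 .
$$

A doubly stochastic matrix does not increase the $L^2$ norm of a stationary field, and $g$ has all moments. These bonds therefore contribute less than any power of $1/R$.

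It follows that the spectral mass of $w-\rho$ in $|k|\le1/R$ is $\lesssim R^{-5/2}$. The field $\nabla(-\Delta)^{-1}(w-\rho)$ thus has a bounded $L^2$ norm and obeys Eq. (14). Add to it $g^2/\mu_0$ on the bonds whose top is the forward end, subtract the mean, and call the result $\Phi$. Since $\mathbb E\nabla m=0$, Eqs. (6) and (18) give

$$
\mu/\mu_0\le1+\mathbb E[\Phi\cdot\nabla m]-\mathcal K,\qquad\|\Phi\|_2\le b_1 . \tag{23}
$$

The rule (15) applies to $\Phi$ as well.

**Contribution of pairs.** Fix a bond from $0$ to a neighbor $e$. Put $W=W_0$ and $d=W_e-W_0$, and let $V_y$ and $d_y$ be their changes when a carrier is added at $y$. Let $G(W,d)$ be smooth, with derivatives growing at most exponentially. Then

$$
\langle d\,G\rangle-\sum_y(\nabla K)_y\,\rho_y\,G(V_y,d_y)-\langle G\nabla r\rangle\prec\kappa^{5/2}, \tag{24}
$$

where $(\nabla K)_y=K(e-y)-K(y)$.

To see this, write $d=\nabla\xi+\nabla\zeta+\nabla r$. By Eq. (2),

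$$
\langle G\nabla\xi\rangle=\sum_y(\nabla K)_y\rho_y\big\langle e^{-W_y}\big[G(W+V_y,d+d_y)-G(W,d)\big]\big\rangle .
$$

The average differs from $G(V_y,d_y)-G(0,0)$ by $\prec\kappa^{1/2}V_y$, and $\sum_y|\nabla K|_yV_y\prec\kappa^2$. The term with $G(0,0)$ cancels $\langle G\rangle\nabla\zeta$ to the same accuracy, because $\nabla\zeta\prec\kappa^2$ for the GDM. This proves Eq. (24). Note also that $(\nabla K)_y/p\to d_y$ in $\ell^2$ as $p\to0$.

**Estimate of $\nabla m$.** Take $G=e^{-W}(e^{-d}-1)/d$, so that $\langle dG\rangle=\nabla m$. The sum in Eq. (24) has independent terms. Its standard deviation is

$$
p\Big({\rm Var}\rho\sum_y|\nabla e^{-V}|^2\Big)^{1/2}+o(p).
$$

For $\ell\ge1$ the lattice sum is at most a constant times $\int_0^\infty\ell^2e^{-{\rm const}\,\ell/R}R^{-2}\,dR\propto\ell$.

Consider next $Z_x=\langle G_x\nabla r_x\rangle=\sum_y\nabla K(x-y)\langle G_xQ_y\rangle$. For the GDM $\zeta\prec\kappa^{3/2}$, so $\langle W\rangle\prec\kappa$ and $\langle Q\rangle\prec\kappa$. Also $G-G(0,0)\prec_2\kappa^{1/2}$ and $\nabla G\prec_2\kappa$. Hence $Z\prec\kappa^2$ and $\nabla Z\prec\kappa^{5/2}$. The rule (15) gives $\mathbb E\,\Phi\cdot Z=o(p)$. Therefore

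$$
\mathbb E[\Phi\cdot\nabla m]\le b_2\sqrt\ell\,p+o(p). \tag{25}
$$

**Current through nearly level bonds.** We claim that for small $t$

$$
\mathbb E\big[g^2;\ |\nabla U|\le t\big]\ge b_3t . \tag{26}
$$

Fix all energies except $u=U_x$, and suppose that the six neighbors have energies $u_i\in[-M,M]$. Let $g_i(u)$ be the value of $g$ on bond $i$. Put

$$
B^2=\sum_ig_i^2,\qquad B_-^2=\sum_{i:\,u_i<u}g_i^2 .
$$

By Eq. (12), the lattice norm of $dg/du$ equals $B_-/2$. Thus $B$ varies by at most a factor $e^{M+1}$ on $|u|\le M+1$.

The function $B_-$ vanishes for $u<\min u_i$ and obeys $|dB_-/du|\le B_-/2$ between the points $u_i$. At $u_i$ it jumps by at most $|g_i(u_i)|$. At $u=M+1$ it equals $B$. Consequently some $i$ satisfies $|g_i(u_i)|\ge{\rm const}(M)\max B$. For small $t$ this persists on $|u-u_i|\le t$, with half the constant.

Integration over $u$ bounds the left side of Eq. (26) from below by a constant times $t\,\mathbb E[B^2;\ |u|,|u_i|\le M]$. Since $\mathbb EB^2=2\mu_0$, Eq. (13) keeps this average away from zero for large fixed $M$. This proves Eq. (26).

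**Estimate of $\mathcal K$.** Let $t=1/(30\ell)$ and orient each bond from top to bottom. If $|\nabla U|\le t$, the factor multiplying $g^2$ in $\mathcal K$ is at least $tF(W,d)$. Here $F\ge0$ is smooth, is supported in $\{|W|\le3,\ 2t\le d\le2\}$, and equals a positive absolute constant on $\{|W|\le2,\ 3t\le d\le1\}$.

Use Eq. (24) with $G=F/d$. Now $G\prec_2\kappa$, so $\langle G\nabla r\rangle\prec\kappa^{5/2}$ and

$$
\langle F\rangle=p\sum_y\rho_yF(V_y,d_y)+o(p).
$$

Consider the sites with $\ell\le|y|\le2\ell$ that lie within $60^\circ$ of the bond direction. For large $\ell$ they have $V_y\le2$ and $3t\le d_y\le1$, because $V(y)=\ell/|y|+O(\ell/|y|^3)$. Their number is proportional to $\ell^3$.

By Chebyshev's inequality, the sum of $\rho_y$ over these sites exceeds half its mean except with probability $O(\ell^{-3})$. The exceptional event carries a part $O(\ell^{-3/2})$ of $\mathbb Eg^2$. With Eq. (26), for large $\ell$,

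$$
\mathcal K\ge b_4\,p\,t\ell^3\big(b_3t-b_5\ell^{-3/2}\big)-o(p)\ge b_6\,\ell p-o(p).
$$

Equations (23) and (25) give $\mu/\mu_0\le1+(b_2\sqrt\ell-b_6\ell)\,p+o(p)$. This proves Result 2.

## 6. How to test the limiting law?

Equation (1) has no adjustable parameter once $\sigma$ and $\varepsilon$ are known. For the DG with $k_BT/\sigma=0.3$ and $U_C=5$, the values used in Ref. [1], its leading term is about $61\sqrt p$. This amounts to 6% already at $p=10^{-6}$, where the screening length is about $70a$. A test requires a sample much larger than this length. The signature is a straight line in the plot of $\mu$ against $\sqrt p$, with a slope proportional to $\sqrt{U_C}$ for the DG and zero slope for the GDM.

Both results are asymptotic and concern zero field. The constants in the error terms and the threshold $\ell_0$ depend on the parameters and have not been optimized. The densities simulated in Ref. [1], $p\ge0.0016$, correspond to $\kappa\ell\gtrsim10$, where Eq. (1) should not be expected to be quantitative. For the same reason Result 2 supports the sign found in Ref. [1] but does not exclude the opposite sign [2] at other parameters.

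## 7. Conclusion

At low density, Coulomb repulsion raises the mobility in the dipolar glass at every temperature and every interaction strength. The increase follows the exact square root law (1), whose coefficient is fixed by the long range tail of the correlation function. Static screening gives the whole leading term, because the exchange symmetry of carriers cancels the thermal contribution. In uncorrelated disorder this term vanishes, and strong repulsion lowers the mobility at least linearly in the density.
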